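\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\dimh}{\dim_H}

\title{\sc Shrinking Targets of Arbitrary Shape\\ on Self-Affine Sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff dimension of the shrinking target set for an arbitrary sequence of open targets on a Bedford--McMullen sponge in $\R^d$. For rectangular targets we obtain an entropy formula, with no assumption on the centres or the sidelengths. For planar carpets and regular data it reduces to a finite-dimensional optimisation. This extends both the work of Allen, Jordan and Ward on rectangles in self-similar carpets and that of B\'ar\'any and Rams on balls and cylinders in self-affine carpets. For self-similar sponges we also prove a zero--infinity law for Hausdorff measure, valid for all open convex targets.
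\end{abstract}

\section{Introduction}

Given a map $T:X\to X$ of a metric space and sets $E_1,E_2,\ldots\subset X$, the \emph{shrinking target problem} asks for the size of
\[
\{x\in X: T^nx\in E_n \text{ for infinitely many } n\in\N\}.
\]
The dimension theory of such sets goes back to Hill and Velani \cite{HV95,HV99}, and a recent survey is \cite{HHL}. For balls in self-conformal sets one also has information about Hausdorff measure, see \cite{AB}.

Less is known when the targets or the dynamics treat different directions differently. Wang and Wu \cite{WW} dealt with rectangles in products of Cantor sets, and Li, Liao, Velani and Zorin \cite{LLVZ} with rectangles for diagonal maps of the torus. He \cite{He2} proved Hausdorff measure dichotomies for products of $\beta$-transformations. Without a product structure, the answer depends on where the target sits. B\'ar\'any and Rams \cite{BR} found the dimension on planar Bedford--McMullen carpets for cylinders, and for balls with typical centres, shrinking at a fixed exponential rate. Jordan and Koivusalo \cite{JK} studied balls in another self-affine family. Allen, Jordan and Ward \cite{AJW} treated rectangles with an arbitrary fixed centre, provided that the carpet is planar and self-similar. For typical centres their formula was found independently by Daviaud \cite{Dav}.

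Here we remove the restrictions to the plane, to self-similar sets, to fixed centres and to particular shapes. The following example shows what the answer can look like. Let $\Lambda$ be the carpet obtained by dividing the unit square into $2$ columns and $4$ rows and keeping the cells $(0,0),(0,1),(0,2),(1,0)$. Let $T$ be its expanding map, given away from the grid lines by $(2x_1,4x_2)\bmod 1$.

\begin{theorem}\label{example}
Let $\lambda,\xi\ge1$, and let $z\in\Lambda$ have digit frequencies in both coordinates. Suppose that the digit $0$ has frequency $\phi\in(0,1)$ in the binary expansion of $z_1$ and frequency $\psi<1$ in the base $4$ expansion of $z_2$. Then the set of $x\in\Lambda$ with
\[
T^nx\in(z_1-2^{-n\lambda},z_1+2^{-n\lambda})\times(z_2-4^{-n\xi},z_2+4^{-n\xi})
\]
for infinitely many $n$ has Hausdorff dimension
\[
\begin{cases}
\min\left\{\dfrac{2}{1+\lambda},\dfrac{2+(\xi-\lambda)\psi}{1+\xi}\right\}&\text{if }\lambda\le\xi,\\[2.5ex]
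\dfrac{2}{1+\lambda}&\text{if }\xi\le\lambda\le2\xi+1,\\[2.5ex]
\min\left\{\dfrac{1}{1+\xi},\dfrac{4+(\lambda-2\xi-1)\phi\log_23}{2(1+\lambda)}\right\}&\text{if }\lambda\ge2\xi+1.
\end{cases}
\]
\end{theorem}

So the dimension depends on the horizontal slice through $z$, on no slice, or on the vertical slice, according to the shape of the rectangle. Theorem~\ref{example} is an instance of Corollary~\ref{closed}.

For general targets our answer is expressed through Hausdorff content. Content also drives the mass transference principles from balls to open sets of Koivusalo and Rams \cite{KR} and He \cite{He1}. Those work in Ahlfors regular spaces, and a self-affine sponge is usually not Ahlfors regular. We instead glue Frostman measures together by replacing digits at random, and control the result using the sampling idea of Nisan and Zuckerman \cite{NZ}. For rectangles we use approximate cubes \cite{McM,KP}, product measures with varying weights \cite{BR,DS}, and the counting of words by digit frequencies, as in \cite{BR}.

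The results are stated in \S\ref{statements} and the tools are collected in \S\ref{prelims}. We treat general targets in \S\ref{proofcontent}, rectangles in \S\ref{proofmain}, the planar case in \S\ref{proofplanar} and Hausdorff measure in \S\ref{proofmeasure}. In \S\ref{remarks} we give examples. One of them shows that the general formula stated in \cite{AJW} needs a correction for certain irregular sidelengths.

\subsection{Our setting}

Fix integers $2\le b_1\le\dots\le b_d$ and a set $J\subset\prod_{i=1}^d\{0,\dots,b_i-1\}$ with $D:=\#J\ge2$. Put $\beta_i=\log b_i$. The \emph{Bedford--McMullen sponge} $\Lambda$ is the attractor of the maps
\[
f_a(x)=\left(\frac{x_1+a_1}{b_1},\dots,\frac{x_d+a_d}{b_d}\right),\qquad a\in J.
\]
We write $\gamma=\dimh\Lambda$, and $f_u=f_{u_1}\circ\dots\circ f_{u_n}$ for $u\in J^n$. Let $\Sigma=J^\N$, let $\sigma$ be the shift, and let $\Pi:\Sigma\to\Lambda$ be the coding map, $(\Pi\omega)_i=\sum_k\omega_{k,i}b_i^{-k}$. The cylinder of a word $u$ is denoted by $[u]$.

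Given open sets $E_n\subset\R^d$, put
\[
U_n=\sigma^{-n}\Pi^{-1}(E_n),\qquad \Lambda_n=\Pi(U_n)=\bigcup_{u\in J^n}f_u(E_n\cap\Lambda),\qquad W=\limsup_{n\to\infty}\Lambda_n.
\]
Let $T:\Lambda\to\Lambda$ be any map such that each $x\in\Lambda$ equals $f_a(Tx)$ for some $a\in J$. Let $W_T$ be the set of $x\in\Lambda$ with $T^nx\in E_n$ for infinitely many $n$. Finally, let $W^\circ$ be the image under $\Pi$ of the sequences that lie in infinitely many $U_n$ and contain every letter of $J$ infinitely often.

\begin{proposition}\label{sets}
\begin{enumerate}[(i)]
\item We have $W^\circ\subset W_T\subset W$.
\item Suppose that $E_n=\prod_i(z_i-b_i^{-\lambda_i(n)},z_i+b_i^{-\lambda_i(n)})$, with $z$ fixed and integers $\lambda_i(n)\to\infty$. Then replacing each $E_n$ by its closure changes neither $W$ nor $W_T$.
\end{enumerate}
\end{proposition}

We prove upper bounds for $W$ and lower bounds for $W^\circ$. All our results therefore hold for $W_T$ too, and they cover the closed rectangles of \cite{AJW}. By convention $\dimh\emptyset=0$.

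\section{Statements of results}\label{statements}

Let $\pi_i$ be the projection of $J$ to its first $i$ coordinates, with $\pi_0$ constant, and let $H$ denote Shannon entropy. For a probability vector $p$ on $J$ put
\[
h_i(p)=H(\pi_ip)-H(\pi_{i-1}p).
\]
This is a conditional entropy, so it is non-negative and concave in $p$.

\subsection{A special case}

Let $d=2$ and $\tau:=\beta_2/\beta_1>1$. Fix $z\in\Lambda$ with a coding $(z_{k,1},z_{k,2})_{k\in\N}$, and let
\[
E_n=\prod_{i=1}^2(z_i-r_{n,i},z_i+r_{n,i}),\qquad\text{where}\quad \lim_{n\to\infty}\frac{-\log r_{n,i}}{n\beta_i}=\lambda_i\in(0,\infty).
\]
Put $A=1+\min\{\lambda_1,\lambda_2\}$ and $B=1+\max\{\lambda_1,\lambda_2\}$. If $\lambda_1\ne\lambda_2$, let $\iota$ be the index of the larger one. In that case we assume that each digit $c$ has a limiting frequency $\phi_c$ in $(z_{k,\iota})_k$, with $\phi_0<1$ and $\phi_{b_\iota-1}<1$, and we set
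\[
g=\sum_{c:\,\phi_c>0}\phi_c\log\#\{a\in J:a_\iota=c\}.
\]
If $\lambda_1=\lambda_2$ we set $g=0$. Consider the compact convex set
\[
K=\{(x,y):0\le x\le h_1(p)\text{ and }0\le y\le h_2(p)\text{ for some }p\}.
\]
A \emph{profile} is a measurable function $(x,y):(0,\infty)\to\R^2$ which
\begin{itemize}
\item takes values in $K$ on $(0,1]\cup(B,\infty)$;
\item vanishes on $(1,A]$;
\item on $(A,B]$ equals $(0,g)$ if $\iota=1$, and $(g,0)$ if $\iota=2$.
\end{itemize}
We write $X(v)=\int_0^vx$ and $Y(v)=\int_0^vy$. Put
\[
u_1=\min\{1,A/\tau\},\qquad u_2=\min\{1,B/\tau\},\qquad u_3=\max\{B,\tau A\}.
\]
A \emph{step profile} is a profile that is constant on each of the intervals $(0,u_1]$, $(u_1,u_2]$, $(u_2,1]$, $(B,u_3]$ and $(u_3,\infty)$, some of which may be empty.

\begin{theorem}\label{planar}
Under these assumptions,
\[
\dimh W=\max_{\text{step profiles}}\ \inf_{v>0}\frac{X(v)+Y(v/\tau)}{v\log b_1}.
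\]
\end{theorem}

The maximum is over five points of $K$. The numerator is piecewise affine, so the infimum involves only its finitely many corners and the limit $v\to\infty$. The formula is of the same type as that of \cite{BR}, where the shapes considered are $\lambda_1=\lambda_2$ and $\lambda_1=\tau\lambda_2$. For small targets it can be solved.

\begin{corollary}\label{closed}
Suppose in addition that $R:=\#\pi_1(J)\ge2$ and $A\ge\max\{\tau,\log D/\log R\}$. Then
\[
\dimh W=\min_{A\le v\le B}\frac{G(v)}{v\log b_1},\qquad
G(v)=\begin{cases}\log D+g\,(v-A)&\text{if }\lambda_1\le\lambda_2,\\ \log D+g\max\{0,v/\tau-A\}&\text{if }\lambda_1>\lambda_2.\end{cases}
\]
\end{corollary}

\subsection{The general results}

We return to an arbitrary sponge. The Hausdorff content $\cH^s_\infty(F)$ is the infimum of $\sum_j(\operatorname{diam}F_j)^s$ over all countable covers $(F_j)$ of $F$.

\begin{theorem}\label{content}
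For every sequence of open sets $E_n\subset\R^d$,
\[
\dimh W=\inf\Big\{s>0:\sum_{n=1}^\infty\cH^s_\infty(\Lambda_n)<\infty\Big\}.
\]
\end{theorem}

For rectangles we can compute this exponent from the digits.

\begin{definition}\label{defsn}
For $1\le i\le d$, let $q^i$ be a word of length $\ell_i\ge0$ in the digits $0,\dots,b_i-1$. The product $Q$ of the corresponding closed $b_i$-adic intervals is a \emph{grid box}. For $k\in\N$ put
\[
J_k(n,Q)=\{a\in J: a_i=q^i_{k-n}\text{ for every $i$ with }n<k\le n+\ell_i\}.
\]
Call $Q$ \emph{admissible} if none of these sets is empty. For a sequence $\bp=(p_k)$ of probability vectors on $J$ and for real $t>0$, put
\[
H_t(\bp)=\sum_{i=1}^d\ \sum_{k=1}^{\lceil t/\beta_i\rceil}h_i(p_k).
\]
For admissible $Q$ define
\[
s_n(Q)=\sup_{\bp}\ \inf_{t>0}\frac{H_t(\bp)}{t},
\]
where the supremum is over those $\bp$ for which each $p_k$ is supported in $J_k(n,Q)$.
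\end{definition}

\begin{theorem}\label{main}
Let each $E_n$ be a product of $d$ open intervals. Let $s_n$ be the supremum of $s_n(Q)$ over the admissible grid boxes $Q\subset E_n$, with $s_n=0$ if there are none. Then
\[
\dimh W=\limsup_{n\to\infty}s_n.
\]
\end{theorem}

\begin{remark}
If all the $b_i$ equal $b$, then uniform vectors are optimal, and
\begin{equation}\label{selfsimilar}
s_n(Q)=\min_{\min_i\ell_i\le j\le\max_i\ell_i}\frac{n\log D+\sum_{k=n+1}^{n+j}\log\#J_k(n,Q)}{(n+j)\log b}.
\end{equation}
For $d=2$ and a fixed centre this is the expression in the main theorem of \cite{AJW}, except for the choice of which boxes are counted. See \S\ref{correction}.
\end{remark}

In the self-similar case we can also find the Hausdorff measure.

\begin{theorem}\label{measure}
Suppose that $b_1=\dots=b_d=b$, that each $E_n$ is open and convex, and that $0<s<\gamma$. Then
\[
\cH^s(W)=\begin{cases}0&\text{if }\sum_n b^{n(\gamma-s)}\cH^s_\infty(E_n\cap\Lambda)<\infty,\\
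\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

No monotonicity of the targets is required, and they may be rotated arbitrarily.

\section{Preliminaries}\label{prelims}

For $t>0$ let $m(t)=\lceil t/\beta_1\rceil$. For $k\le m(t)$ let $\pi^t_k=\pi_i$, where $i$ is the largest index with $k\le\lceil t/\beta_i\rceil$. The \emph{$t$-cube} containing $\omega\in\Sigma$ is
\[
C_t(\omega)=\{\omega'\in\Sigma:\pi_k^t\omega'_k=\pi_k^t\omega_k\text{ for all }k\le m(t)\}.
\]
Telescoping gives
\begin{equation}\label{telescope}
H_t(\bp)=\sum_{k\le m(t)}H(\pi^t_kp_k).
\end{equation}

Distinct $t$-cubes project into distinct grid boxes with sides $b_i^{-\lceil t/\beta_i\rceil}\in(e^{-t}/b_i,e^{-t}]$. So each projection has diameter at most $\sqrt d\,e^{-t}$, and a set of diameter at most $e^{-t}$ meets boundedly many of them. The mass distribution principle thus takes the following form. The constants $C_0,C_1$ below depend only on $s$ and the bases.

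\begin{lemma}\label{mdp}
Let $s>0$, and let $\nu$ be a finite measure carried by $S\subset\Sigma$. If $\nu(C)\le ce^{-st}$ for all $t\in\N$ and all $t$-cubes $C$, then $\cH^s_\infty(\Pi S)\ge\nu(\Sigma)/(C_1c)$.
\end{lemma}

We also need a converse.

\begin{lemma}\label{frostman}
Let $U\subset\Sigma$ be an increasing union of compact sets $S_l$, with $\cH_\infty^s(\Pi U)>0$. Then some $S_l$ carries a probability measure $\nu$ with
\[
\nu(C)\le C_0e^{-st}/\cH^s_\infty(\Pi U)\quad\text{for every $t>0$ and every $t$-cube $C$.}
\]
The bound also holds for $t=0$ and $C=\Sigma$.
\end{lemma}

\begin{proof}
By Frostman's lemma \cite[Theorem 8.8]{Mat}, the Borel set $\Pi U$ carries a measure of total mass at least a constant times $\cH^s_\infty(\Pi U)$ which gives each ball of radius $r$ mass at most $r^s$. Some $\Pi S_l$ has at least half of the mass. Restrict the measure to $\Pi S_l$, lift it through the continuous surjection $\Pi:S_l\to\Pi S_l$ of compact metric spaces, and normalise.
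\end{proof}

Kenyon and Peres \cite{KP} proved that
\[
\gamma=\max_p\sum_{i=1}^d\frac{h_i(p)}{\beta_i}.
\]
Fix a maximiser $p^*$. The sum is a non-negative combination of the concave functions $H(\pi_ip)$, in which $H(p)$ has a positive coefficient. Since $H$ has infinite inward slope at the boundary of the simplex, $p^*$ has full support. The constant sequence $\bp^*=(p^*,p^*,\dots)$ satisfies
\begin{equation}\label{pstar}
H_t(\bp^*)\ge\gamma t\qquad\text{for all }t>0.
\end{equation}

Let $\chi_1,\dots,\chi_m$ be random variables, each taking at most $D$ values. Their \emph{informations} are the random variables $I_k=-\log\PP(\chi_k\mid\chi_1,\dots,\chi_{k-1})$, where the conditional probability is evaluated at the values actually taken. Part (a) of the next lemma is the observation behind the sampling lemma of \cite{NZ}.

\begin{lemma}\label{info}
\begin{enumerate}[(a)]
\item For any $S\subset\{1,\dots,m\}$, any values $(y_k)_{k\in S}$ and any $r\in\R$,
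\[
\PP\Big(\chi_k=y_k\text{ for all }k\in S,\text{ and }\sum_{k\in S}I_k\ge r\Big)\le e^{-r}.
\]
\item We have $\EE e^{I_k}\le D$ and $\EE e^{I_1+\dots+I_k}\le D^k$.
\item If the $\chi_k$ are independent and $r>0$, then
\[
\PP\Big(\sum_kI_k\le\sum_kH(\chi_k)-r\Big)\le e^{-r^2/(4Dm)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each value $y$, the conditional expectation of $\mathbf 1_{\{\chi_k=y\}}e^{I_k}$ given $\chi_1,\dots,\chi_{k-1}$ is at most $1$. Successive conditioning gives $\EE\prod_{k\in S}\mathbf 1_{\{\chi_k=y_k\}}e^{I_k}\le1$. Markov's inequality now gives (a), and summing over the values gives (b).

By (b) we have $\EE I_k^2\le2D$. As $e^{-u}\le1-u+u^2/2$ for $u\ge0$, it follows that $\EE e^{-\theta I_k}\le\exp(-\theta H(\chi_k)+D\theta^2)$ for $\theta>0$. For (c), multiply these bounds and apply Markov's inequality with $\theta=r/(2Dm)$.
\end{proof}

\subsection{Proof of Proposition~\ref{sets}}

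(i) The inclusion $W_T\subset W$ is clear. Suppose that $\Pi\omega=\Pi\omega'$ with $\omega\ne\omega'$. Then, in some coordinate, one sequence ends in $0$s and the other in $(b_i-1)$s. So neither contains every letter of $J$ infinitely often. Hence each point of $W^\circ$ has a unique coding $\omega$, and $T^n\Pi\omega=\Pi\sigma^n\omega$ for all $n$.

(ii) A point $x$ gained by taking closures would satisfy, for some $i$ and infinitely many $n$,
\[
b_i^nx_i-z_i\equiv\pm b_i^{-\lambda_i(n)}\pmod 1.
\]
Subtracting two of these congruences shows that $x_i$ is rational. The left side then takes finitely many values modulo $1$, while the right side takes infinitely many. \qed

\section{Proof of Theorem~\ref{content}}\label{proofcontent}

\subsection{Upper bound}

If the series converges at $s$, then $\cH^s_\infty(W)\le\sum_{n\ge N}\cH^s_\infty(\Lambda_n)$ for every $N$. Thus $\cH^s_\infty(W)=0$, and so $\cH^s(W)=0$.

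\subsection{Lower bound}

\subsubsection{Outline of the strategy}

Suppose that the series diverges at $s>0$. Then $s\le\gamma$, and $\cH^s_\infty(\Lambda_n)\ge n^{-2}$ for infinitely many $n$. We shall show that $\dimh W^\circ\ge s$.

Each such $n$ provides a measure on $U_n$ that is almost $s$-dimensional. We cannot simply concatenate these measures. A $t$-cube reads different coordinates to different depths, so an abrupt change of measure can lose a fixed proportion of the information. We therefore pass gradually from each measure to $p^*$ and on to the next, letting a coin of slowly varying bias choose the source of each letter.

\subsubsection{Construction of a measure}

The set $U_n$ is the increasing union, over $L>n$, of the compact sets
\[
S_{n,L}=\{\omega:[\omega_{n+1}\dots\omega_L]\subset\Pi^{-1}E_n\}.
\]
Using Lemma~\ref{frostman}, choose inductively integers $2\le n_j<L_j$ with $n_{j+1}\ge L_j^6$, and probability measures $\nu_j$ on $S_{n_j,L_j}$, such that
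\begin{equation}\label{nuj}
\nu_j(C)\le C_0n_j^2e^{-st}\quad\text{for every $t$-cube $C$.}
\end{equation}
The intervals $P_j=[\sqrt{n_j},L_j^2]$ are disjoint. Let $\alpha_k=0$ outside their union, and let $\alpha_k=1$ on each $[n_j,L_j]$. On $[\sqrt{n_j},n_j]$ let $\alpha_k$ rise from $0$ to $1$, and on $[L_j,L_j^2]$ let it fall from $1$ to $0$, in both cases as an affine function of $\log k$.

Take the following independent random objects: sequences $\omega^j$ with law $\nu_j$, a sequence $\eta$ with law $(p^*)^{\otimes\N}$, and coins $\epsilon_k\in\{0,1\}$ with mean $\alpha_k$. Define $\zeta\in\Sigma$ by
\[
\zeta_k=\begin{cases}\omega^j_k&\text{if $\epsilon_k=1$ and $k\in P_j$,}\\ \eta_k&\text{if }\epsilon_k=0.\end{cases}
\]
Almost surely $\zeta$ agrees with $\omega^j$ on $(n_j,L_j]$, so $\zeta\in U_{n_j}$ for all $j$. It also agrees with $\eta$ at the infinitely many positions outside $\bigcup_jP_j$, so it contains every letter infinitely often. Hence $\Pi\zeta\in W^\circ$ almost surely.

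\subsubsection{Measure of a general cube}

Fix a small $\delta>0$, and let $t$ be a large integer. Put $m=m(t)$ and $V=\{k\in\N:\delta t<k\le m\}$. Let $j=j(t)$ be the largest index with $\sqrt{n_j}\le m$. For $i<j$ we have $L_i^2\le n_j^{1/3}\le m^{2/3}<\delta t$. So $V$ meets no $P_i$ with $i\neq j$. If $\alpha^-$ and $\alpha^+$ are the least and greatest values of $\alpha_k$ on $V$, then
\begin{equation}\label{slow}
\alpha^+-\alpha^-\le\frac{2\log(m/(\delta t))}{\log n_j}\longrightarrow0\qquad(t\to\infty).
\end{equation}

Let $I_k$ and $I'_k$ be the informations of $(\pi^t_k\omega^j_k)_{k\le m}$ and $(\pi^t_k\eta_k)_{k\le m}$ respectively. By \eqref{nuj},
\[
\sum_{k\le m}I_k=-\log\nu_j(C_t(\omega^j))\ge st-\log(C_0m^4)\ge(s-\delta)t.
\]
Outside an event of probability $O(t^{-2})$, all of the following hold as well.
\begin{itemize}
\item $\sum_{k\le m}I'_k\ge(s-\delta)t$. This follows from Lemma~\ref{info}(c), \eqref{telescope}, \eqref{pstar} and $s\le\gamma$.
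\item Both $\sum_{k\le\delta t}I_k$ and $\sum_{k\le\delta t}I'_k$ are at most $(1+\log D)\delta t$, and every $I_k$ and $I_k'$ is at most $3\log t$. This follows from Lemma~\ref{info}(b) and Markov's inequality.
\item Both $|\sum_{k\in V}(\epsilon_k-\alpha_k)I_k|$ and $|\sum_{k\in V}(\epsilon_k-\alpha_k)I'_k|$ are at most $\delta t$. Indeed, condition on $\omega^j$ and $\eta$ satisfying the previous item. By Hoeffding's inequality each bound fails with probability at most $2\exp(-2\delta^2t^2/(9m\log^2t))$.
\end{itemize}
Put $c=3+\log D$. Since informations are non-negative, these estimates imply the event
\[
G_t=\Big\{\sum_{k\in V}\epsilon_kI_k\ge(\alpha^-s-c\delta)t\quad\text{and}\quad\sum_{k\in V}(1-\epsilon_k)I'_k\ge((1-\alpha^+)s-c\delta)t\Big\}.
\]
So $\PP(G_t)=1-O(t^{-2})$.

Now fix a $t$-cube $C$ and condition on all the coins. The event $\zeta\in C$ prescribes $\pi^t_k\omega^j_k$ for those $k\in V$ with $\epsilon_k=1$, and $\pi_k^t\eta_k$ for the other $k\in V$. Apply Lemma~\ref{info}(a) to each of the independent sequences $\omega^j$ and $\eta$, and then average over the coins. By \eqref{slow}, for large $t$,
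\[
\PP(\{\zeta\in C\}\cap G_t)\le\exp\big(-(1-\alpha^++\alpha^-)st+2c\delta t\big)\le e^{-(s-3c\delta)t}.
\]
For large $t_0$ the event $G=\bigcap_{t\ge t_0}G_t$ has positive probability. Lemma~\ref{mdp}, applied to the measure $\PP(\{\zeta\in\cdot\}\cap G)$, gives $\dimh W^\circ\ge s-3c\delta$. Letting $\delta\to0$ completes the proof. \qed

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Upper bound}

We may suppose that $\limsup s_n<\gamma$. Fix $s$ and $\delta$ with $\limsup s_n<s<s+\delta\le\gamma$.

Let $\omega\in U_n$. For each $i$, let $q^i$ be the shortest prefix of the $i$th coordinate of $\sigma^n\omega$ whose closed interval lies in the $i$th side of $E_n$. These words define an admissible grid box $Q(\omega)\subset E_n$, and $\omega_k\in J_k(n,Q(\omega))$ for all $k$.

The interval of a proper prefix of $q^i$ contains an endpoint of the $i$th side of $E_n$, and at most four words of any given length have this property. Hence, as $\omega$ ranges over $U_n$, the list $(J_k(n,Q(\omega)))_{k\le l}$ takes at most $\prod_i(1+4b_il)$ values.

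Cut $\N$ into consecutive blocks of length $M$. Split each block into at most $2^D$ classes, according to the value of the set $J_k(n,Q(\omega))$. Let $p_k$ be the empirical distribution of the letters of $\omega$ on the class containing $k$, and write $\bp(\omega)=(p_k)$. Each $p_k$ is supported in $J_k(n,Q(\omega))$. With $l=M\lceil m(t)/M\rceil$, the number of possible lists $(p_k)_{k\le m(t)}$ is at most
\begin{equation}\label{types}
(M+1)^{D2^Dl/M}\prod_i(1+4b_il)\le e^{\delta t}.
\end{equation}
Here we have fixed $M$ large, and the inequality holds for all $t$ beyond a threshold independent of $n$.

\begin{lemma}\label{light}
If $n$ is large, then for every $\omega\in U_n$ there is an integer $t\ge n^{1/3}$ with $H_t(\bp(\omega))\le(s+\delta)t$.
\end{lemma}

\begin{proof}
Suppose that this fails for $\bp=\bp(\omega)$. Let $\alpha_k$ equal $0$ for $k\le\sqrt n$, equal $1$ for $k\ge n$, and be affine in $\log k$ in between. Put $p'_k=\alpha_kp_k+(1-\alpha_k)p^*$. This vector is still supported in $J_k(n,Q(\omega))$.

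Let $t>0$ and $m=m(t)$. If $m\le\sqrt n$, then $H_t(\bp')\ge\gamma t$ by \eqref{pstar}. Otherwise $\lfloor t\rfloor\ge n^{1/3}$, so $H_t(\bp)\ge(s+\delta)(t-1)$. By \eqref{telescope} and concavity,
\[
H_t(\bp')\ge\alpha_mH_t(\bp)+(1-\alpha_m)H_t(\bp^*)-\log D\sum_{k\le m}(\alpha_m-\alpha_k).
\]
The last sum is at most $\frac{2}{\log n}\sum_{k\le m}\log(m/k)\le 2m/\log n$. Hence, for large $n$,
\[
H_t(\bp')\ge(s+\delta)(t-1)-\frac{2m\log D}{\log n}\ge st.
\]
So $s_n\ge s$, which is false for large $n$.
\end{proof}

Let $\nu=\bigotimes_kp_k$, where $(p_k)=\bp(\omega)$. Then
\[
-\log\nu(C_t(\omega))=\sum_{k\le m(t)}-\log(\pi^t_kp_k)(\pi^t_k\omega_k).
\]
Consider a block inside $[1,m(t)]$ on which $\pi_k^t$ is constant. Since the $p_k$ are empirical distributions, this block contributes exactly the sum of $H(\pi^t_kp_k)$ over the block. At most $d$ other blocks contribute, and each term is at most $\log M$. Therefore
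\[
\nu(C_t(\omega))\ge M^{-dM}e^{-H_t(\bp(\omega))}.
\]
Together with \eqref{types}, this shows that the $\omega\in U_n$ with $H_t(\bp(\omega))\le(s+\delta)t$ lie in at most $M^{dM}e^{(s+2\delta)t}$ different $t$-cubes. By Lemma~\ref{light},
\[
\cH^{s+3\delta}_\infty(\Lambda_n)=O\Big(\sum_{t\ge n^{1/3}}e^{-\delta t}\Big).
\]
This is summable in $n$, so $\dimh W\le s+3\delta$. Now let $\delta\to0$ and $s\to\limsup s_n$.

\subsection{Lower bound}

Let $0<s<s+\delta<\limsup s_n$. For infinitely many $n$ there are $Q\subset E_n$ and $\bp$ as in Definition~\ref{defsn} with $H_t(\bp)\ge(s+\delta)t$ for all $t$. The measure $\nu=\bigotimes_kp_k$ is carried by $U_n$, and Lemma~\ref{info}(c) gives
\[
\nu\{\omega:\nu(C_t(\omega))>e^{-st}\}\le\exp\big(-\delta^2t^2/(4Dm(t))\big).
\]
Choose $t_0$, independent of $n$, so that these bounds sum to at most $1/2$ over the integers $t\ge t_0$. Remove the corresponding exceptional sets and apply Lemma~\ref{mdp} to what is left of $\nu$. We find that $\cH_\infty^s(\Lambda_n)\ge e^{-st_0}/(2C_1)$ for infinitely many $n$. By \S\ref{proofcontent}, $\dimh W^\circ\ge s$. \qed

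\section{Proof of Theorem~\ref{planar}}\label{proofplanar}

\subsection{Lower bound}

Fix a step profile, and let $\Delta$ be the corresponding infimum. For each of the five intervals choose a vector $p$ such that $(h_1(p),h_2(p))$ dominates the value of the profile there. Let $Q\subset E_n$ be given by the first $\ell_i$ digits of $z_i$, where $\ell_i=\lambda_in+o(n)$ is least with $b_i^{-\ell_i}<r_{n,i}$.

For $n<k\le\max\{n+\ell_1,n+\ell_2,Bn\}$, let $p_k$ be uniform on $J_k(n,Q)$. For all other $k$, let $p_k$ be the vector chosen for the interval containing $k/n$. Since the digit frequencies exist,
\[
H_{nv\beta_1}(\bp)\ge n\big(X(v)+Y(v/\tau)\big)-o(n)
\]
uniformly in $v>0$. For $v\le u_1/2$ and large $n$ only the first vector is involved, and the inequality holds without the error term. Thus $s_n\ge\Delta-o(1)$, and Theorem~\ref{main} gives $\dimh W\ge\Delta$.

\subsection{Upper bound}

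Put $\kappa=\beta_1\dimh W$, which we may assume to be positive. For a profile write
\[
F(v)=X(v)+Y(v/\tau)-\kappa v,\qquad Z(v)=X(v)+Y(v).
\]
We have to find a step profile with $F\ge0$.

\begin{lemma}
There is a profile with $F\ge0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{main}, along a subsequence of $n$ there are $Q\subset E_n$ and $\bp$ as in Definition~\ref{defsn} with $\inf_tH_t(\bp)/t\to\kappa/\beta_1$. The functions
\[
v\mapsto\int_0^v\big(h_1(p_{\lceil nu\rceil}),h_2(p_{\lceil nu\rceil})\big)\,du
\]
have all their difference quotients in $K$. A further subsequence converges locally uniformly to a pair $(X,Y)$. This pair has derivative in $K$ almost everywhere and satisfies $F\ge0$. Since $Q\subset E_n$, we have $\ell_i\ge\lambda_in-o(n)$. So the derivative vanishes on $(1,A)$.

Suppose that $A<B$, and let $\varepsilon>0$ be small. For large $n$, the digits of $z_\iota$ in positions between $(\lambda_\iota-\varepsilon)n$ and $(\lambda_\iota-\varepsilon/2)n$ are neither all $0$ nor all $b_\iota-1$. Hence the $\iota$th side of $E_n$ lies in the interval given by the first $\lfloor(\lambda_\iota-\varepsilon)n\rfloor$ digits of $z_\iota$, and $q^\iota$ begins with these digits. For $1\le k\le(\lambda_\iota-\varepsilon)n$ it follows that
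\[
h_\iota(p_{n+k})=0,\qquad H(p_{n+k})\le\log\#\{a\in J:a_\iota=z_{k,\iota}\}.
\]
So on $(A,B)$ the derivative of $(X,Y)$ is dominated by the value required of a profile. Raising it to that value preserves $F\ge0$.
\end{proof}

Let $K_\kappa=\{(x,y)\in K:x+y/\tau\ge\kappa\}$. This convex set contains the point $(x^*,y^*)=(h_1(p^*),h_2(p^*))$, at which $x+y/\tau$ attains its maximum $\beta_1\gamma$ over $K$. Let $y_-$ be the largest second coordinate of a point of $K_\kappa$. Let $(x_+,y_+)\in K_\kappa$ have the largest first coordinate, and put
\[
\theta=\tau\kappa-(\tau-1)x_+\le x_++y_+.
\]
We shall use the identity
\begin{equation}\label{FZ}
F(\tau v)=Z(v)+\int_v^{\tau v}x-\kappa\tau v.
\end{equation}

\begin{lemma}
A profile with $F\ge0$ satisfies
\begin{equation}\label{three}
Y(v)\le y_-v\ \text{ on }(0,1],\qquad F\ge0\ \text{ on }\{A,B,\tau A\},\qquad Z(v)\ge\theta v\ \text{ on }[B,\infty).
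\end{equation}
\end{lemma}

\begin{proof}
Let $\bar y=\sup_{0<v\le1}Y(v)/v$. Choose $v_j\le1$ such that $(X(v_j),Y(v_j))/v_j$ converges to some $(\bar x,\bar y)\in K$. From $F(v_j)\ge0$ we get $\bar x+\bar y/\tau\ge\kappa$. Hence $\bar y\le y_-$.

Next let $\bar\theta=\inf_{v\ge B}Z(v)/v$. Choose $v_j\ge B$ such that $Z(v_j)/v_j\to\bar\theta$ and the averages of the profile over $[v_j,\tau v_j]$ converge to some $(\hat x,\hat y)\in K$. From $Z(\tau v_j)\ge\bar\theta\tau v_j$ we get $\hat x+\hat y\ge\bar\theta$. From \eqref{FZ} we get $\bar\theta+(\tau-1)\hat x\ge\tau\kappa$. Together these give $(\hat x,\hat y)\in K_\kappa$. So $\hat x\le x_+$, and the second inequality yields $\bar\theta\ge\theta$.
\end{proof}

We now modify the profile in four steps, each of which preserves \eqref{three}.

\begin{enumerate}[(1)]
\item Replace the profile by its average on each of $(0,u_1]$, $(u_1,u_2]$, $(u_2,1]$ and $(B,u_3]$, and by $(x_+,y_+)$ on $(u_3,\infty)$. By the choice of the $u_i$, the values $F(A)$, $F(B)$ and $F(\tau A)$ do not change. The other two conditions persist by linear interpolation and because $x_++y_+\ge\theta$. We now have a step profile.

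\item If $x<x_+$ on $(B,u_3]$, use $(x_+,y_+)$ there too. This does not decrease $F$ at the three points, and $Z(v)\ge Z(B)+\theta(v-B)$ for $v\ge B$. In either case we now have $x\ge x_+$ on $(B,\infty)$.

\item If $y$ increases from one interval in $(0,1]$ to the next, merge the two and average the profile over their union. After at most two mergers, $y$ is non-increasing on $(0,1]$. The values $X(1)$ and $Y(1)$ are unchanged and $Y$ has not decreased anywhere. The bound $Y(v)\le y_-v$ persists by linear interpolation.

\item Let $(x_1,y_1)$ be the value on $(0,u_1]$. If $y_1<y^*$, replace this value by $(x^*,y^*)$. Since $x_1+y_1/\tau\le x^*+y^*/\tau$, the sum $x_1+y_1$ increases. As $A/\tau\ge u_1$, so do $F$ and $Z$ on $[A,\infty)$. In either case we now have $y^*\le y_1\le y_-$, so by convexity $(x',y_1)\in K_\kappa$ for some $x'$. Replace $x$ by $\max\{x,x'\}$ on $(0,1]$. The values stay in $K$, because $y\le y_1$ there.
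\end{enumerate}

It remains to check that the resulting step profile has $F\ge0$. For $v\le1$ we have $v/\tau\le u_1$, so $F(v)\ge(x'+y_1/\tau-\kappa)v\ge0$. For $v\ge B$, \eqref{FZ} gives
\[
F(\tau v)\ge(\theta+(\tau-1)x_+-\tau\kappa)v=0.
\]
On $(1,\tau B)$, the step function $F'(v)=x(v)+y(v/\tau)/\tau-\kappa$ can jump upwards only at $A$, $B$ and $\tau A$. So the minimum of $F$ on $[1,\tau B]$ is attained at one of these points or at an endpoint, and it is non-negative. \qed

\begin{proof}[Proof of Corollary~\ref{closed}]
As $A\ge\tau$, every profile has $X(v)+Y(v/\tau)\le G(v)$ on $[A,B]$. This gives the upper bound.

Now take the step profile equal to $(h_1(p),h_2(p))$ on $(0,1]$, with $p$ uniform on $J$, and to $(\log R,0)$ on $(B,\infty)$. Then $X(v)+Y(v/\tau)$ equals $G(v)$ on $[A,B]$. It is concave on $[0,A]$, and its slope on $(B,\infty)$ is at least $\log R\ge G(A)/A$. Its ratio to $v$ is therefore smallest on $[A,B]$.
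\end{proof}

\section{Proof of Theorem~\ref{measure}}\label{proofmeasure}

Here $D=b^\gamma$. Write $c_n=b^{n(\gamma-s)}\cH^s_\infty(E_n\cap\Lambda)$. Since $\cH^s_\infty(\Lambda_n)\le c_n$, the convergence case follows as in \S\ref{proofcontent}. So assume that $\sum c_n=\infty$.

Let $\mu$ be the uniform Bernoulli measure on $\Sigma$. Call a word $u$ \emph{decided} for a set $E$ if $f_u(\Lambda)$ is either contained in $E$ or disjoint from $E$. Convexity enters only through the next lemma.

\begin{lemma}\label{convex}
There is $k_0$ such that, for every convex set $E$ and every $l$, the proportion of words of length $l$ that are undecided for $E$ is at most $(1-D^{-k_0})^{\lfloor l/k_0\rfloor}$.
\end{lemma}

\begin{proof}
We work in the affine hull of $\Lambda$. Let $x_a$ be the fixed point of $f_a$, and fix a sequence $\omega$ containing every letter. Then $\Pi\omega$ is a convex combination of the $x_a$ with all weights positive, so it is interior to their convex hull. Hence there is $r>0$ such that, whenever $|y_a-x_a|\le r$ for all $a$, the convex hull of the $y_a$ contains $B(\Pi\omega,r)$.

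Take $k_0$ with $\sqrt d\,b^{-k_0}<r$. A convex set that meets $f_u(\Lambda)$ for all $u\in J^{k_0}$ must contain $f_{\omega_1\dots\omega_{k_0}}(\Lambda)$. So for every convex set some word of length $k_0$ is decided. Applying this to $f_v^{-1}(E)$ shows that every word $v$ has a decided extension by $k_0$ letters. Extensions of decided words are decided, and the lemma follows.
\end{proof}

\begin{lemma}\label{density}
Let $\varepsilon>0$. For every large $N$ there is a function $\psi\ge0$ on $\Sigma$ with $\int\psi\,d\mu=1$ such that:
\begin{enumerate}[(i)]
\item $\psi$ depends on finitely many letters, all in positions after $N$;
\item $\psi$ vanishes outside $\bigcup_{n\ge N}U_n$;
\item $\int_{[u]}\psi\,d\mu\le\varepsilon b^{-s|u|}$ whenever $|u|\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We ignore those $n$ with $c_n=0$. By Lemma~\ref{frostman}, finitely many of the maximal cylinders in $\Pi^{-1}E_n$ carry a probability measure $\rho_n$ with $\rho_n[u]\le C_0b^{-s|u|}/\cH^s_\infty(E_n\cap\Lambda)$ for all $u$. Redistribute the mass of each of these cylinders in proportion to $\mu$. Since $s<\gamma$, the bound is preserved.

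Put $g_n=(d\rho_n/d\mu)\circ\sigma^n$. This function has integral $1$ and vanishes off $U_n$. The integral $\int_{[u]}g_n\,d\mu$ equals $b^{-\gamma|u|}$ if $|u|\le n$, and is at most $C_0b^{-s|u|}/c_n$ otherwise.

Let $\delta>0$. By divergence we can choose weights $0\le a_n\le\delta\min\{1,c_n/C_0\}$ with sum $1$, supported on finitely many $n\ge N$. Then
\begin{equation}\label{single}
a_n\int_{[u]}g_n\,d\mu\le\delta b^{-s|u|}\qquad\text{for all $n$ and $u$.}
\end{equation}
Put $S_n=\sum_{N\le k<n}a_kg_k$ and $C_2=4k_0D^{k_0}$. For $n\ge N$, let $G_n$ be the set of $\omega$ such that
\begin{enumerate}[(a)]
\item for each $m\le n$, the $\mu$-average of $S_n$ over $[\omega_1\dots\omega_m]$ is at most $4$;
\item there are at most $C_2$ indices $k\in[N,n)$ for which $\omega_{k+1}\dots\omega_n$ is undecided for $E_k$.
\end{enumerate}
Condition (a) fails on a set of measure at most $1/4$, by Doob's maximal inequality. So does (b), by Lemma~\ref{convex} and Markov's inequality. The set $G_n$ depends only on $\omega_{N+1},\dots,\omega_n$, so it is independent of $g_n$. Hence $\Psi=\sum_na_ng_n\mathbf 1_{G_n}$ has integral at least $1/2$.

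Let $|u|=m\ge N$, and suppose that $\Psi$ does not vanish on $[u]$. Let $n$ be the largest index with $a_n>0$ and $G_n\cap[u]\ne\emptyset$. By \eqref{single},
\[
\int_{[u]}\Psi\,d\mu\le\int_{[u]}S_n\,d\mu+\delta b^{-sm}.
\]
If $m\le n$, the integral on the right is at most $4b^{-\gamma m}$, by (a). If $m>n$, consider the $k\in[N,n)$ for which $u_{k+1}\dots u_n$ is decided for $E_k$. Each such $g_k$ is constant on $[u_1\dots u_n]$, so by (a) these terms of $S_n$ add up to at most $4$ there. At most $C_2$ terms remain, and \eqref{single} applies to each. In both cases
\[
\int_{[u]}\Psi\,d\mu\le\big(4b^{-(\gamma-s)N}+(C_2+1)\delta\big)b^{-sm}.
\]
Take $\delta$ small, $N$ large, and $\psi=\Psi/\int\Psi\,d\mu$.
\end{proof}

Apply Lemma~\ref{density} repeatedly to obtain $N_j$ and $\psi_j$, with $\varepsilon_j=(j\prod_{i<j}\|\psi_i\|_\infty)^{-1}$. Take $N_{j+1}$ so large that $\psi_j$ depends only on positions strictly between $N_j$ and $N_{j+1}$. The $\psi_j$ are independent under $\mu$, so the measures $\psi_1\cdots\psi_j\,d\mu$ converge weakly to a probability measure $\nu$.

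Under $\nu$ the letters in positions $N_j$ are independent and uniform, and almost every sequence lies in infinitely many $U_n$. So $\nu$-almost every sequence projects into $W^\circ$. For $N_j\le|u|<N_{j+1}$ we have
\[
\nu[u]=\int_{[u]}\psi_1\cdots\psi_j\,d\mu\le b^{-s|u|}/j.
\]
Thus $\nu(\Pi^{-1}B(x,r))=o(r^s)$ uniformly in $x$, and so $\cH^s(W^\circ)=\infty$. \qed

\section{Further remarks}\label{remarks}

The first two subsections use the setting of \cite{AJW}. Thus $d=2$, $b_1=b_2=b$, and $E_n$ has centre $(z,w)\in\Lambda$ and half-sides $b^{-\lambda(n)}$ and $b^{-\xi(n)}$, for integers $\xi(n)\ge\lambda(n)\to\infty$. Let $(w_k)$ be the vertical digits in a coding of the centre, and let $N(c)=\#\{a\in J:a_2=c\}$.

\subsection{The measure at the critical exponent}

Suppose that $N(0)=N(b-1)$, as for the Vicsek set and the Sierpi\'nski carpet. Then, for $0<s<\gamma$, the measure $\cH^s(W)$ is zero or infinite according as
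\begin{equation}\label{series}
\sum_n\ \min_{\lambda(n)\le j\le\xi(n)}D^nb^{-s(n+j)}\prod_{k=\lambda(n)+1}^{j}N(w_k)
\end{equation}
converges or diverges.

To see this, let $Q$ be admissible. The projection of $\prod_kJ_k(0,Q)$ has content comparable to $\min_jb^{-sj}\prod_{k\le j}\#J_k(0,Q)$, as one sees from the covers by cylinders of length $j$ and from the uniform measure. The minimum is attained between $\ell_1$ and $\ell_2$. Now $\Pi^{-1}E_n$ contains the product set given by the digits of the centre, with lengths $\lambda(n)+1$ and $\xi(n)+1$. It is covered by at most nine product sets with lengths $\lambda(n)$ and $\xi(n)$. Their vertical words differ from $w_1\dots w_{\xi(n)}$ in at most one digit, apart from exchanges of $0$ and $b-1$. So $c_n$ is comparable to the $n$th term of \eqref{series}.

It follows that digit frequencies do not determine the measure. Take the Vicsek set, where $b=3$, $N(0)=N(2)=2$ and $N(1)=1$. Let $\lambda(n)=n$ and $\xi(n)=2n$. Choose $w_k\in\{0,1\}$ so that the number of zeros among $w_1,\dots,w_n$ is either $n/2+O(1)$ or $n/2-\sqrt n+O(1)$. In both cases \eqref{series} gives $\dimh W=s:=(\gamma+\frac12\log_32)/3$. At this exponent the terms are comparable to $1$ in the first case and to $2^{-(\sqrt2-1)\sqrt n}$ in the second. So $\cH^s(W)$ is infinite in the first case and zero in the second.

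\subsection{Grid boxes must lie inside the target}\label{correction}

The main theorem of \cite{AJW}, in the version of October 2025, also counts certain neighbouring boxes. These are only guaranteed to lie in the target enlarged by a factor $b^2$, and for irregular sidelengths this can change the answer.

Let $b=3$ and $J=\{(0,0),(0,1),(0,2),(1,2),(2,2)\}$. Let $z=0$, let $w_k=0$ if $4^l<k<2\cdot4^l$ for some $l\ge1$, and let $w_k=1$ otherwise. Put $(\lambda(n),\xi(n))=(n,2n)$ if $n$ is a power of $4$, and $\lambda(n)=\xi(n)=n^2$ otherwise. Only the powers of $4$ contribute to $\limsup s_n$.

For these $n$ we have $w_{2n}=w_{2n+1}=1$. So every point of the closed target has the same first $2n-1$ vertical digits as $w$. Since $N(0)=N(1)=1$, formula \eqref{selfsimilar} gives $\dimh W=\gamma/3$. However, the family $M_n(z,w)$ of \cite{AJW} also allows the vertical word $w_1\dots w_{n-1}022\dots2$ of length $2n-1$, whose interval misses the target. Counting it gives the value $\gamma/2$. This issue does not arise under the frequency assumptions of \cite[Theorem 2.1]{AJW}.

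\subsection{Intersections}

Let $W^{(1)},W^{(2)},\dots$ be defined by countably many sequences of open targets on the same sponge. In \S\ref{proofcontent} we may choose the pairs $(n_j,\nu_j)$ so that each sequence of targets is used infinitely often, and nothing else in the argument changes. Hence
\[
\dimh\bigcap_lW^{(l)}=\inf_l\dimh W^{(l)}.
\]

\end{document}
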